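\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\cali{\mathcal{I}} \def\calj{\mathcal{J}} \def\calt{\mathcal{T}}
\def\calr{\mathcal{R}} \def\calh{\mathcal{H}} \def\calk{\mathcal{K}}
\def\calp{\mathcal{P}} \def\calz{\mathcal{Z}}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\DA}{DA}

\begin{document}

\title[Can Every Trait Be Counted?]{Can Every Trait Be Counted?\\
Lawful and Strategy-Proof Affirmative Action\\ with Overlapping Horizontal Reservations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An applicant for a public position in India may belong to several groups that each hold a minimum guarantee. If she counts toward all of them, applicants become complements, and with two or more jobs the Supreme Court's mandates can be impossible to satisfy. Existing strategy-proof designs therefore count her toward one group only, or require the groups to be nested. We show that neither restriction is needed in large markets. With fixed numbers of jobs and traits, arbitrary merit lists, and $N$ independent individuals who satisfy a support condition, an assignment that meets every mandate exactly exists with probability $1-O(\log N/\sqrt N)$. No quota is adjusted, and the rate is optimal up to the logarithm. A prior-free mechanism, under which truthful reporting of preferences and privileges is a dominant strategy, finds such an assignment with probability $1-O(\log^2 N/\sqrt N)$. For most policies, ordinary deferred acceptance, with positions divided on the basis of an earlier cohort, fails with exponentially small probability.
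\end{abstract}

\maketitle

\section{Introduction}

Public positions in India are allocated by merit, subject to two kinds of affirmative action. \emph{Vertical reservations} (VR) set positions aside for groups such as the Scheduled Castes, in addition to the open positions that their members win. \emph{Horizontal reservations} (HR) guarantee a minimum number of positions, within each vertical category, to groups such as women and persons with disabilities. \cite{SY21} express the mandates of the Supreme Court in \emph{Saurav Yadav v.\ State of Uttar Pradesh (2020)} as four axioms, and show that these axioms determine a unique choice rule when nobody belongs to two HR-protected groups.

The groups do overlap, however, and the Court has not said how a woman with a disability is to be counted. Under \emph{one-to-one HR matching} she counts toward one of her two guarantees. Under \emph{one-to-all HR matching} she counts toward both.

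\subsection{The One-to-All Convention and Its Difficulties}

The one-to-all convention is the literal reading of a requirement that at least thirty of a hundred recruits be women. According to \cite{AT26}, it is mandated in the state of Odisha. They also show that the one-to-one convention can depart further from the merit list.

S\"onmez and Yenmez nevertheless recommend the one-to-one convention, and their technical reason is that the alternative creates complementarities. When one applicant meets two guarantees, a position is released for an applicant who meets none. This matters most when several jobs are allocated together. Under the one-to-one convention, a strategy-proof mechanism satisfies all the mandates \citep{SY24}. Under the one-to-all convention, there may be no assignment that satisfies them. The available positive results cover a single job with two traits \citep{SY20} and groups that are nested or disjoint \citep{AT26}. Neither covers a market with two jobs and guarantees for women and for persons with disabilities.

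\subsection{A Resolution for Large Markets}

We call an assignment \emph{lawful} if it satisfies the four axioms under the one-to-all convention. We study markets with $N$ individuals and any fixed numbers of jobs, vertical categories, and traits. Merit lists are arbitrary and quotas are of order $N$. The characteristics of individuals are independent and satisfy a support condition, so a constant share of individuals can have several traits. We have three main results.
\begin{enumerate}
\item A lawful assignment exists with probability $1-O(\log N/\sqrt N)$ (Theorem \ref{thm:exist}). Every capacity and guarantee keeps its announced value, and no individual has a valid complaint. The rate is optimal up to the logarithm (Proposition \ref{prop:lower}).
\item There is a mechanism that uses no information on the distribution, never rewards misreporting preferences or withholding privileges, and is lawful with probability $1-O(\log^2N/\sqrt N)$ (Theorem \ref{thm:mech}).
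\item For most policies, it is enough to divide the positions in advance, using one earlier cohort, and then run ordinary deferred acceptance. The probability of an unlawful outcome is exponentially small (Theorem \ref{thm:cohort}).
\end{enumerate}

Large markets with widespread complementarities are known to admit \emph{approximately} stable outcomes. That is of limited use to an authority whose recruitment can be challenged by a single applicant. We obtain exact compliance from a feature of the one-to-all convention that has been counted against it: the axioms allow many outcomes. When two guarantees bind, the law fixes the number of recruits with each trait, but leaves a range of values for the number with both. An authority that commits to a number well inside this range faces a market with no complementarities, whose stable outcomes are lawful.

The difficulty is that these ranges depend on the numbers chosen at all other jobs, and that they can be empty. Most of our work goes into showing that, with high probability, all the numbers can be chosen at once with room to spare. That room also provides the incentives, since it allows a choice of numbers that no single applicant can influence.

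\subsection{Organization of the Rest of the Paper}

Section \ref{sec:model} gives the model. Section \ref{sec:exist} treats existence. Section \ref{sec:incentives} treats incentives and discusses the related literature. Section \ref{sec:epilogue} concludes. The proofs are in the Appendix.

\section{Model and the Mandates of the Supreme Court}\label{sec:model}

\subsection{Vertical and Horizontal Reservations}

There are a set $\cali$ of $N\ge2$ individuals and a finite set $\calj$ of jobs. Job $j$ has a merit list, given by a bijection $r_j:\cali\to\{1,\dots,N\}$, where rank $1$ is the best. The lists may coincide or differ.

There is a finite, possibly empty, set $\calr$ of \textbf{reserve-eligible categories}. Each individual belongs to one of them or to the general category. The positions of job $j$ are split into an open \textbf{division} $(j,o)$, for which everyone is eligible, and a reserved division $(j,c)$ for each $c\in\calr$, for which only members of $c$ are eligible. Let $\calh$ be the set of divisions.

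There is a set $\calt$ of $k$ \textbf{traits}. Individual $i$ has a set of traits $\tau(i)\in\Theta$, where $\Theta\subseteq2^{\calt}$ contains the singletons and is closed under taking subsets. The leading case is $\Theta=2^{\calt}$. Smaller families allow some traits to exclude one another. Throughout, $m=|\calh|\,|\Theta|$.

A \textbf{policy} $q$ gives each division $h$ a capacity $q^h_0$ and a minimum guarantee $q^h_t$ for each trait $t$. These are nonnegative integers. Let $\calt^h=\{t\in\calt:q^h_t>0\}$. Under the one-to-all convention, the number of HR protections that a set $I$ of individuals accommodates at $h$ is
\[
n^h(I)=\sum_{t\in\calt}\min\big\{|\{i\in I:t\in\tau(i)\}|,\;q^h_t\big\}.
\]

Each individual has a strict preference over the jobs and the outside option. Her \textbf{report} consists of her category, traits, and preference. If she finds no job acceptable, her report is simply \textbf{absent}. We write $\omega$ for a profile of reports, and $\omega_{-i}$ for the same profile with $i$ absent.

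\subsection{Lawful Assignments}

An \textbf{assignment} $\mu$ sends each individual to the outside option or to a division for which she is eligible, without exceeding any capacity. Let $\mu(h)$ be the set of individuals sent to $h$. Individual $i$ \textbf{claims} a division $h$ of job $j$ if she is eligible for $h$ and either she prefers $j$ to her outcome, or $h$ is open and she holds a reserved position at $j$.

\begin{definition}\label{def:lawful}
An assignment $\mu$ is \textbf{lawful} if nobody receives an unacceptable job and, whenever an individual $i$ claims a division $h$ of a job $j$,
\begin{enumerate}
\item $|\mu(h)|=q^h_0$,
\item $n^h(\mu(h)\cup\{i\})=n^h(\mu(h))$, and
\item $n^h\big((\mu(h)\setminus\{i'\})\cup\{i\}\big)<n^h(\mu(h))$ for every $i'\in\mu(h)$ with $r_j(i)<r_j(i')$.
\end{enumerate}
\end{definition}

For an individual who prefers $j$ to her outcome, these conditions are \emph{non-wastefulness}, \emph{maximal accommodation of HR protections}, and \emph{no justified envy}. For an individual who holds a reserved position at $j$, they are the three parts of \emph{compliance with VR protections}. They are the axioms of \cite{SY21}, extended to several jobs as in \cite{SY24}, with the one-to-all count in place of the one-to-one count.

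A \textbf{deviation} is a report with any preference, any subset of the individual's true traits, and either her true category or the general category. Being absent is also a deviation.

\begin{definition}
A mechanism, that is, a map from profiles to assignments, is \textbf{truthful} if no individual ever obtains an outcome she prefers by a deviation, whatever the others report.
\end{definition}

Truthfulness includes both strategy-proofness and incentive compatibility in the sense of \cite{AB21} and \cite{SY21}.

\subsection{Large Markets}

Let $h$ be a division of job $j$ and let $\theta\in\Theta$. An \textbf{$(h,\theta)$-local applicant} has trait set $\theta$ and finds only job $j$ acceptable. She belongs to category $c$ if $h=(j,c)$, and to the general category if $h=(j,o)$. Fix $\alpha>0$.

\begin{definition}
An \textbf{$\alpha$-market} consists of fixed merit lists and independent random reports such that every individual is absent with probability at least $\alpha$ and, for each pair $(h,\theta)$, is an $(h,\theta)$-local applicant with probability at least $\alpha$.
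\end{definition}

The distribution of a report can vary from one individual to the next, so it can depend on her merit ranks. For instance, start from any profile, and replace each report with probability $\eta$ by a uniform draw from the $m+1$ reports named in the definition. The result is an $\alpha$-market with $\alpha=\eta/(m+1)$.

\begin{definition}
A policy is an \textbf{$\alpha$-policy} if, for every division $h$,
\[
q^h_t\ge\alpha N\ \text{ for each }t\in\calt^h,\qquad\text{and}\qquad \alpha N+\sum_{t\in\calt}q^h_t\le q^h_0\le N.
\]
\end{definition}

Thus positive quotas are of order $N$, and the guarantees of a division add up to less than its capacity. We do not assume that there are enough applicants to fill a division or to meet a guarantee.

The letters $C$ and $\gamma$ denote positive constants that depend only on $\alpha$, $|\calj|$, $|\calr|$, and $k$. Their values may change from line to line.

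\section{Existence of Lawful Assignments}\label{sec:exist}

\subsection{Size Alone Is No Remedy}

Small markets with overlapping guarantees can have no stable outcome \citep{KHIY17,AT26}. The failure can survive replication.

\begin{example}\label{ex:parity}
There are two traits, no reserved divisions, and one merit list. Job $j_1$ has $2\ell$ positions and guarantees $\ell$ of them to each trait. Job $j_2$ has $\ell$ positions and no guarantees. There are four groups of $\ell$ individuals, listed here in order of merit.
\[
\begin{array}{l|cccc}
\text{group}&\mathsf a&\mathsf d&\mathsf b&\mathsf c\\\hline
\text{traits}&\emptyset&\{1,2\}&\{1\}&\{2\}\\
\text{acceptable jobs}&j_1\succ j_2&j_2\succ j_1&j_1&j_1
\end{array}
\]
Suppose that a lawful assignment sends $x$ members of $\mathsf a$ to $j_1$. Then $j_2$ takes the rest of $\mathsf a$ and $x$ members of $\mathsf d$. The other $\ell-x$ members of $\mathsf d$ must be admitted to $j_1$. The guarantees now require at least $x$ members of each of $\mathsf b$ and $\mathsf c$, so $x\le\ell/2$. Some member of $\mathsf a$ therefore claims $j_1$. It follows that $j_1$ is full and admits exactly $x$ members of each of $\mathsf b$ and $\mathsf c$. Hence $x=\ell/2$. For odd $\ell$, however large, there is no lawful assignment.\qed
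\end{example}

\subsection{Dividing Positions into Cells}

The next example shows the freedom that is available when the groups are interspersed in the merit list.

\begin{example}\label{ex:cells}
A division has 100 positions, with 30 guaranteed to women and 10 to persons with disabilities. For some $x$, split the positions into four cells: $x$ for women with a disability, $30-x$ for other women, $10-x$ for men with a disability, and $60+x$ for other men. Fill each cell by merit.

If every cell fills, both guarantees hold with equality. A claimant can then replace a recruit without loss only if she has all of that recruit's traits. So the outcome is lawful whenever the first cell has the most lenient merit cutoff and the last cell has the strictest. These are inequalities. If they hold with some margin, they continue to hold when a few applicants arrive or leave.\qed
\end{example}

In general, cells should be formed only for the guarantees that bind. Guarantees that are exceeded anyway can be ignored, and when a guarantee cannot be met, all of its beneficiaries must be admitted. A plan records these decisions, along with a forecast of the cutoffs.

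\begin{definition}
A \textbf{plan} $P$ specifies a width $w\in\{1,\dots,N\}$ and labels each division \textbf{free} or \textbf{rationed}. For each division $h$, it specifies disjoint sets $B^h,E^h\subseteq\calt^h$ of \textbf{binding} and \textbf{exhausted} traits. The \textbf{cells} of $h$ are the pairs $(h,e)$ with $e\in\Theta$ and $e\subseteq B^h$. Each cell has an integer capacity $x^h_e\ge0$ and an integer target $y^h_e$.

A free division has $B^h=E^h=\emptyset$, $x^h_\emptyset=q^h_0$, and $y^h_\emptyset=N$. A rationed division $h$ satisfies the following conditions.
\begin{enumerate}
\item[(P1)] $\sum_e x^h_e=q^h_0$, and $\sum_{e\ni t}x^h_e=q^h_t$ for each $t\in B^h$.
\item[(P2)] $2w\le y^h_e\le N-2w$, and $y^h_e\ge y^h_{e'}+2w$ whenever $e'\subsetneq e$.
\item[(P3)] If $h=(j,c)$ is reserved, then $h'=(j,o)$ is rationed, $B^h\cap E^{h'}=\emptyset$, and $y^h_e\ge y^{h'}_{e\cap B^{h'}}+2w$ for each cell $(h,e)$.
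\end{enumerate}
\end{definition}

The set $\calp$ of plans for an $\alpha$-policy is nonempty and has at most $N^C$ elements. Each plan defines a mechanism.

\begin{quote}
\textbf{Planned Deferred Acceptance} $\DA^P$

\smallskip\noindent\textbf{Step 1:} At each division $h$ for which she is eligible, individual $i$ belongs to the cell $(h,\tau(i)\cap B^h)$. If $j$ is the job of $h$, her \emph{index} there is $r_j(i)-N$ when she has a trait in $E^h$, and $r_j(i)$ otherwise. A lower index means a higher priority.

\smallskip\noindent\textbf{Step 2:} Each individual lists her cells at acceptable jobs in the order of her preference over jobs, with the open cell first within each job.

\smallskip\noindent\textbf{Step 3:} Run individual-proposing deferred acceptance between individuals and cells.
\end{quote}

The targets play no part in $\DA^P$. They are used to test whether the plan suits a profile $\omega$. Place each individual in the first cell on her list where her index is at most the target, if there is one, ignoring capacities. Call this placement $\nu$. Let $d^h_0$ be the number of individuals placed at $h$, and let $d^h_t$ be the number of them with trait $t$. Define the imbalance
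\[
\Delta=\sum_{h\text{ rationed}}\ \sum_e\big|\,|\nu(h,e)|-x^h_e\,\big|.
\]
The two \textbf{bands} of a rationed cell $(h,e)$ are the intervals of ranks $(y^h_e-w,\,y^h_e]$ and $(y^h_e,\,y^h_e+w]$ in the merit list of its job.

\begin{definition}
The \textbf{score} of $P$ at $\omega$, written $\score_P(\omega)$, is the smallest of the following numbers:
\begin{enumerate}
\item[(S1)] for each band of each rationed cell $(h,e)$, the number of $(h,e)$-local applicants in the band, minus $\Delta$;
\item[(S2)] $q^h_0-d^h_0-\Delta$, for each free division $h$;
\item[(S3)] $d^h_t-q^h_t-mw$, for each rationed division $h$ and each $t\in\calt^h\setminus(B^h\cup E^h)$;
\item[(S4)] $q^h_t-d^h_t-mw$, for each rationed division $h$ and each $t\in E^h$.
\end{enumerate}
\end{definition}

The placement of an individual depends only on her own report. Therefore
\begin{equation}\label{eq:lip}
|\score_P(\omega)-\score_P(\omega_{-i})|\le2\qquad\text{for every }i\in\cali.
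\end{equation}
A local applicant who loses her position displaces nobody at another job. A positive score says that there are enough such applicants near each target to absorb the imbalance.

\begin{proposition}\label{prop:score}
For every plan $P$ and profile $\omega$,
\begin{enumerate}
\item if $\score_P(\omega)>0$, then $\DA^P(\omega)$ is lawful, and
\item if $\score_P(\omega_{-i})>2$, then individual $i$ has no profitable deviation from $\omega$ under $\DA^P$.
\end{enumerate}
\end{proposition}

\subsection{Exact Compliance with High Probability}

We can now state our first main result.

\begin{theorem}\label{thm:exist}
In every $\alpha$-market and for every $\alpha$-policy, a lawful assignment exists with probability at least $1-C\log N/\sqrt N$. More precisely, for every $S\ge\log N$,
\[
\Pr\Big[\max_{P\in\calp}\score_P(\omega)<S\Big]\le\frac{CS}{\sqrt N}.
\]
\end{theorem}

The theorem does not require the policy to be generic, and it does not require a limit economy with a unique or regular equilibrium.

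The proof starts from cutoffs that clear the market approximately, which exist by a fixed-point argument. Among all such cutoffs, we select those with the fewest binding constraints. Each remaining binding constraint then binds with a margin, since otherwise it too could be released. The random participation of local applicants makes it unlikely that the released constraints lack a margin. The two margins together yield a plan with a high score.

The bound cannot be improved by more than its logarithmic factor.

\begin{proposition}\label{prop:lower}
Let $\alpha=1/100$. For every sufficiently large multiple $N$ of $200$, there are an $\alpha$-market and an $\alpha$-policy, with two jobs, two traits, one merit list, and identically distributed reports, for which no lawful assignment exists with probability at least $\gamma/\sqrt N$.
\end{proposition}

\section{Incentives and Policy Recommendations}\label{sec:incentives}

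\subsection{A Truthful Mechanism without Prior Information}

Choosing the best plan for the submitted reports would give applicants influence over the plan. We remove that influence in two steps. A lottery makes a near tie between plans unlikely, and an applicant is served only if the winning plan is already determined by the reports of the others. The second step is a form of the cross-checking of \cite{HH13}.

\begin{quote}
\textbf{Cross-Checked Deferred Acceptance}

\smallskip\noindent\textbf{Step 1:} Let $a=\log_2(N|\calp|)$. For each plan $P$, draw an independent exponential random variable $\xi_P$ with mean one, and set $Z_P=\exp(\xi_P/a)$.

\smallskip\noindent\textbf{Step 2:} Individual $i$ is \emph{cleared for} $P$ if $\score_P(\omega_{-i})>2$ and, for every other plan $Q$,
\[
Z_P\big(\score_P(\omega_{-i})-2\big)>Z_Q\big(\score_Q(\omega_{-i})+2\big).
\]
\textbf{Step 3:} An individual who is cleared for a plan $P$ receives her outcome under $\DA^P(\omega)$. Any other individual receives the outside option.
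\end{quote}

The mechanism depends neither on the distribution of reports nor on $\alpha$.

\begin{theorem}\label{thm:mech}
For every $\alpha$-policy, cross-checked deferred acceptance
\begin{enumerate}
\item always produces an assignment in which nobody receives an unacceptable job,
\item is truthful for every realization of the lottery, and
\item is lawful with probability at least $1-C\log^2N/\sqrt N$ in every $\alpha$-market.
\end{enumerate}
\end{theorem}

The first two properties hold at every profile, so the lottery can be published before reports are submitted. By Proposition \ref{prop:lower}, the worst-case failure rate is within a factor of order $\log^2N$ of what any procedure can achieve, truthful or not.

\subsection{Planning from an Earlier Cohort}

When cross-checking fails, positions may be left vacant. An authority that recruits every year has a simpler option, which is to announce the plan that best fits the previous cohort. With the plan fixed, $\DA^P$ is deterministic, and no individual ever gains by misreporting only her preference. The forecast will not be exact, but for most policies the outcome is lawful all the same.

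\begin{theorem}\label{thm:cohort}
Let $0<\delta\le\gamma$, and let $N$ be sufficiently large given $\delta$. Fix an $\alpha$-market and the sets $(\calt^h)_{h\in\calh}$. All but a fraction $C\delta$ of the $\alpha$-policies with these sets have the following property. Let $\omega^0$ and $\omega$ be independent profiles from the market, and let $P$ be a plan with the highest score at $\omega^0$. Then, with probability at least $1-\exp(-\gamma\delta^2N)$,
\begin{enumerate}
\item $\DA^P(\omega)$ is lawful, and
\item no individual has a profitable deviation from $\omega$ under $\DA^P$.
\end{enumerate}
\end{theorem}

\subsection{Related Literature}

Our axioms and our question come from \cite{SY21,SY24}. The closest work on the one-to-all convention is \cite{SY20}, which characterizes the admissible choice rules of one institution with two traits, and \cite{AT26}, which gives a strategy-proof mechanism for nested traits and shows that stability can fail otherwise. Nestedness is also the condition behind the positive results of \cite{H10} and \cite{GKNR19}. \cite{KHIY17} avoid non-existence by counting each student toward one type. \cite{CGH20} show that deciding existence under overlapping hard quotas is $\Sigma_2^{\mathrm P}$-complete in general, and polynomial for fixed numbers of colleges and types. \cite{EMY26} identify exchange properties of distributional objectives that support deferred acceptance. The positive results in these papers hold at every profile. Ours hold with high probability, and they allow groups that cross.

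A second literature allows complementarities and relaxes the solution. \cite{CKK19} and \cite{AH18} prove existence in continuum economies, and the former obtain approximately stable outcomes in large finite ones. \cite{NV18,NV19} and \cite{NNT21} obtain stable outcomes after changing capacities or constraints. For markets with couples, \cite{KPR13} and \cite{ABH14} obtain exact stability with high probability when the share of couples vanishes. To our knowledge, exact existence has not been established before for crossing guarantees with a constant share of multi-trait applicants, with or without dominant-strategy incentives.

Several of our tools are borrowed. Cutoffs and fixed points are standard in large matching markets \citep{AL16,CKK19}. Separate positions for intersections of groups are used in Brazil \citep{AB21}. The argument that noise makes small margins unlikely is in the spirit of smoothed analysis \citep{BV06}. Theorem \ref{thm:mech} uses consensus estimates and cross-checking \citep{GH03,HH13}, along with exponential shifts as in \cite{MPX13}. Our contribution is the reduction to plans and the proof that high-scoring plans exist.

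\section{Epilogue}\label{sec:epilogue}

How an applicant with several traits should be counted is a question about the meaning of a guarantee. In the markets studied here, a court can give either answer and still expect full compliance from a truthful mechanism.

Three limits of the analysis should be kept in mind. First, our constants grow at least exponentially with the numbers of jobs and traits, so the results say nothing about markets with many small employers. For any given profile, however, a positive score certifies compliance. Second, the axioms concern individual claims, and the proofs use the freedom that this leaves. We do not claim stability with respect to a choice rule fixed in advance, or against exchanges of whole groups. Third, our condition on $\Theta$ excludes traits that imply other traits, so policies that combine nested and crossing groups remain to be studied.

\appendix

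\section{Proofs}

Section \ref{app:prelim} collects standard facts. Sections \ref{app:cutoffs} and \ref{app:regular} construct high-scoring plans. Section \ref{app:main} proves the results in the text. In probability bounds we assume that $N$ exceeds a constant, since smaller values are covered by increasing $C$.

\subsection{Preliminary Results}\label{app:prelim}

We use two properties of individual-proposing deferred acceptance with strict priorities. It is \emph{stable}: nobody receives a cell that is not on her list, and if an individual prefers a cell to her outcome, that cell is filled with individuals of higher priority \citep{GS62}. It is \emph{strategy-proof}: no individual obtains a better outcome by submitting another list of cells \citep{DF81,R82}.

\begin{lemma}\label{lem:shift}
Let $X$ be a random integer vector with independent unimodal coordinates, none of which takes any value with probability more than $p$. Let $G'\subseteq G$ be sets of integer vectors, and let $\zeta$ be an integer vector with $G+\zeta\subseteq G'$. Then $\Pr[X\in G\setminus G']\le p\|\zeta\|_1$.
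\end{lemma}

\begin{proof}
The total variation distance between a unimodal distribution and its shift by one is its largest probability. So the distance between $X$ and $X+\zeta$ is at most $p\|\zeta\|_1$, and
\[
\Pr[X\in G]\le\Pr[X+\zeta\in G']\le\Pr[X\in G']+p\|\zeta\|_1.\qedhere
\]
\end{proof}

Call a profile \textbf{thick} if, for every pair $(h,\theta)$, every interval of $\ell\ge(24/\alpha)\log N$ ranks in the list of the job of $h$ contains at least $\alpha\ell/2$ $(h,\theta)$-local applicants. By the Chernoff bound, a given pair and interval fail with probability at most $\exp(-\alpha\ell/8)\le N^{-3}$. Hence
\begin{equation}\label{eq:thick}
\Pr[\omega\text{ is not thick}]\le m/N.
\end{equation}

\subsection{A Family of Cutoffs and Its Properties}\label{app:cutoffs}

Let
\[
\calk=\{(h,0):h\in\calh\}\cup\{(h,t):h\in\calh,\ t\in\calt^h\}
\]
be the set of \textbf{constraints}, and view $q$ as a vector indexed by $\calk$. Given $\lambda\in[0,N]^{\calk}$, put $\lambda^h_t=0$ for $t\in\calt\setminus\calt^h$. We define cutoffs $Y^h(\theta)$ for $\theta\in\Theta$ by induction on $|\theta|$, first for open divisions and then for reserved ones. Let
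\[
F^{(j,o)}(\theta)=0,\qquad F^{(j,c)}(\theta)=Y^{(j,o)}(\theta),
\]
and let $M^h(\theta)$ be the largest of $F^h(\theta)$ and the numbers $Y^h(\theta')$ with $\theta'\subsetneq\theta$. Set
\[
Y^h(\theta)=
\begin{cases}
\min\{N,\;M^h(\theta)+\lambda^h_0\}&\text{if }\theta=\emptyset,\\[2pt]
\min\{N,\;M^h(\theta)+\lambda^h_t\}&\text{if }\theta=\{t\},\\[2pt]
M^h(\theta)+\tfrac12\min\big\{N-M^h(\theta),\;\min_{t\in\theta}\lambda^h_t\big\}&\text{if }|\theta|\ge2.
\end{cases}
\]
Write $Y_\kappa=Y^h(\emptyset)$ for $\kappa=(h,0)$, and $Y_\kappa=Y^h(\{t\})$ for $\kappa=(h,t)$ with $t\in\calt^h$.

\begin{lemma}\label{lem:cutoffs}
The cutoffs have the following properties.
\begin{enumerate}
\item[(Y1)] $0\le F^h\le Y^h\le N$, and $F^h$ and $Y^h$ are nondecreasing in $\theta$.
\item[(Y2)] If $\theta'\subseteq\theta$ and $\lambda^h_t=0$ for all $t\in\theta\setminus\theta'$, then $Y^h(\theta)=\max\{F^h(\theta),Y^h(\theta')\}$.
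\item[(Y3)] If no coordinate of $\lambda$ changes by more than $u$, no cutoff changes by more than $(k+2)u$.
\item[(Y4)] If $\lambda_\kappa$ is raised to $N$, no cutoff changes by more than the initial value of $N-Y_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(Y1) is immediate from the definition.

For (Y2), it suffices by monotonicity of $F^h$ to treat $\theta'=\theta\setminus\{t\}$. We use induction on $|\theta|$. Here $Y^h(\theta)=M^h(\theta)$. A proper subset of $\theta$ without $t$ has cutoff at most $Y^h(\theta')$. By induction and (Y1), a proper subset with $t$ has cutoff at most $\max\{F^h(\theta),Y^h(\theta')\}$. The claim follows.

For (Y3), each formula is $1$-Lipschitz in $M^h(\theta)$ and in $\lambda$. By induction, $Y^h(\theta)$ changes by at most $(|\theta|+1)u$ at an open division and $(|\theta|+2)u$ at a reserved one.

For (Y4), let $\kappa=(h,t)$. Only cutoffs at $h$ can change, together with those at the reserved divisions of the same job if $h$ is open. If $t\ne0$, only cutoffs with $t\in\theta$ can change. By (Y1), all these cutoffs are at least $Y_\kappa$ before the change and equal $N$ after it.
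\end{proof}

Given the cutoffs, individual $i$ \textbf{demands} her best division $h$, among those at acceptable jobs for which she is eligible, where her rank is at most $Y^h(\tau(i))$. Within a job, the open division counts as better. Let $D^h_0(\lambda)$ be the number of individuals who demand $h$, and let $D^h_t(\lambda)$ be the number of them with trait $t$. Since there are $m$ cutoffs,
\begin{equation}\label{eq:demand}
\text{if each cutoff moves by at most $u$, each $D_\kappa$ changes by at most $m(u+1)$.}
\end{equation}
Define the \textbf{window} $W^h(\theta)$ as the set of ranks in $(F^h(\theta),Y^h(\theta)]$. Anyone with trait set $\theta$ who demands $h$ has her rank in $W^h(\theta)$. Conversely, every $(h,\theta)$-local applicant with rank in $W^h(\theta)$ demands $h$.

\subsection{Regular Profiles}\label{app:regular}

Let $b=\lceil24m(k+1)/\alpha\rceil$ and $A=2^{k+3}(k+2)mb$. Given an integer $S$, put
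\[
\varepsilon_\ell=A^{\ell+1}S\quad(0\le\ell\le|\calk|),\qquad L=A^{|\calk|+2}S.
\]
Call $S$ \textbf{admissible} if $S\ge\log N$ and $(2k+2)L\le\alpha N$. Throughout this subsection, $S$ is admissible and $q$ is an $\alpha$-policy.

A \textbf{pattern} is a vector $s\in\{1,0,-1\}^{\calk}$. Let $|s|$ be its number of nonzero entries. A vector $\lambda\in[0,N]^{\calk}$ is a \textbf{weak solution} for $s$ if, for every $\kappa\in\calk$,
\[
\begin{array}{lcl}
s_\kappa=0&\Longrightarrow&|D_\kappa(\lambda)-q_\kappa|\le\varepsilon_{|s|},\\[2pt]
s_\kappa=1&\Longrightarrow&\lambda_\kappa=0\ \text{ and }\ D_\kappa(\lambda)\ge q_\kappa-\varepsilon_{|s|},\\[2pt]
s_\kappa=-1&\Longrightarrow&\lambda_\kappa=N\ \text{ and }\ D_\kappa(\lambda)\le q_\kappa+\varepsilon_{|s|}.
\end{array}
\]
It is a \textbf{strong solution} if, in addition, $s_\kappa(D_\kappa(\lambda)-q_\kappa)\ge L$ whenever $s_\kappa\ne0$. A profile is \textbf{$S$-regular} for $q$ if every pattern that has a weak solution also has a strong one.

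\begin{lemma}\label{lem:weak}
At every profile, some pattern has a weak solution. Moreover, if $\lambda$ is a weak solution for $s$ and $s^h_0\ne-1$, then $|W^h(\emptyset)|\ge\alpha N/2$ and $s^h_0=0$.
\end{lemma}

\begin{proof}
Let $\bar D(\lambda)$ be the expected demand when one uniform draw from $[0,1]$ is added to all the cutoffs. This is continuous in $\lambda$, and it is within $2m$ of $D(\lambda)$ in each coordinate by \eqref{eq:demand}. By Brouwer's theorem, some $\lambda$ equals the projection of $\lambda+q-\bar D(\lambda)$ onto $[0,N]^{\calk}$. Let $s_\kappa$ be the sign of $\bar D_\kappa(\lambda)-q_\kappa$. Then $\lambda_\kappa=0$ if $s_\kappa=1$, and $\lambda_\kappa=N$ if $s_\kappa=-1$. Since $\varepsilon_0\ge2m$, $\lambda$ is a weak solution for $s$.

For the second statement, write $\varepsilon=\varepsilon_{|s|}$. At least $q^h_0-\varepsilon$ individuals demand $h$. For each $t\in\calt^h$ with $s^h_t\ne1$, at most $q^h_t+\varepsilon$ of them have trait $t$. So at least $\alpha N-(k+1)\varepsilon\ge\alpha N/2$ of them have only traits with $\lambda^h_t=0$. By (Y1) and (Y2), their ranks lie in $W^h(\emptyset)$. In particular $\lambda^h_0>0$, so $s^h_0\ne1$.
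\end{proof}

\begin{lemma}\label{lem:plan}
If $\omega$ is thick and $S$-regular, then some plan has score at least $S$ at $\omega$.
\end{lemma}

\begin{proof}
Among the patterns that have a weak solution, choose $s$ with $|s|$ as large as possible. Let $\lambda$ be a strong solution for $s$. Put $\varepsilon=\varepsilon_{|s|}$, $w=b\varepsilon$, and $u=2^{k+2}w$.

\smallskip\noindent\emph{Step 1: Binding constraints have a margin.} We claim that
\begin{equation}\label{eq:margin}
s_\kappa=0\quad\Longrightarrow\quad\lambda_\kappa>u\ \text{ and }\ Y_\kappa<N-u.
\end{equation}
Suppose not. If $\lambda_\kappa\le u$, reset $\lambda_\kappa$ to $0$ and $s_\kappa$ to $1$. Otherwise $Y_\kappa\ge N-u$, and we reset $\lambda_\kappa$ to $N$ and $s_\kappa$ to $-1$. By (Y3), (Y4), and \eqref{eq:demand}, each demand changes by at most
\[
m\big((k+2)u+1\big)=A\varepsilon/2+m\le(A-1)\varepsilon.
\]
The new pattern has one more nonzero entry, so its tolerance is $A\varepsilon$. The new vector is therefore a weak solution for it, contrary to the choice of $s$.

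\smallskip\noindent\emph{Step 2: Targets.} Label $h$ free if $s^h_0=-1$. Then all its cutoffs equal $N$. Otherwise $s^h_0=0$ by Lemma \ref{lem:weak}, and we label $h$ rationed and set
\[
B^h=\{t\in\calt^h:s^h_t=0\},\qquad E^h=\{t\in\calt^h:s^h_t=-1\},\qquad y^h_e=\lfloor Y^h(e)\rfloor.
\]
By (Y1) and (Y2), a rationed division satisfies
\begin{equation}\label{eq:reduce}
Y^h(\theta)=
\begin{cases}
N&\text{if }\theta\cap E^h\ne\emptyset,\\
\max\{F^h(\theta),Y^h(\theta\cap B^h)\}&\text{otherwise.}
\end{cases}
\end{equation}
Suppose that $h=(j,c)$ is rationed, and let $h'=(j,o)$. Since $Y^{h'}\le Y^h$, \eqref{eq:margin} gives $Y^{h'}(\emptyset)<N$, and $Y^{h'}(\{t\})<N$ for $t\in B^h$. Hence $h'$ is rationed, $B^h\cap E^{h'}=\emptyset$, and $F^h(e)=Y^{h'}(e\cap B^{h'})$ for each cell $(h,e)$.

Next we show by induction on $|e|$ that, for each rationed cell, both $N-Y^h(e)$ and $Y^h(e)-M^h(e)$ are at least $2^{-|e|}u$ if $h$ is open, and at least $2^{-|e|-1}u$ if $h$ is reserved. For $|e|\le1$, both exceed $u$ by \eqref{eq:margin}. For $|e|\ge2$, both are at least $\frac12\min\{N-M^h(e),u\}$. At an open division, the induction hypothesis gives $N-M^h(e)\ge2^{-|e|+1}u$. At a reserved division, the hypothesis and the bound for the open division give $N-M^h(e)\ge2^{-|e|}u$. This completes the induction. All these gaps are at least $2^{-k-1}u=2w$, which is an integer. So (P2) and (P3) hold.

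\smallskip\noindent\emph{Step 3: Capacities.} By \eqref{eq:reduce}, the placement $\nu$ puts each individual in the division that she demands at $\lambda$. Indeed, the term $F^h(\theta)$ matters only for an individual who qualifies for the open division of the same job, which she lists first. Thus $d^h_t=D^h_t(\lambda)$ for all $(h,t)\in\calk$.

At a rationed division, start from $x^h_e=|\nu(h,e)|$. For each $t\in B^h$, add $q^h_t-d^h_t$ to $x^h_{\{t\}}$. Then adjust $x^h_\emptyset$ so that the total is $q^h_0$. This gives (P1), with $\Delta\le m(2k+1)\varepsilon$.

Since $w\ge(24/\alpha)\log N$ and $\omega$ is thick, each band of $(h,e)$ contains at least
\[
\alpha w/2\ge12m(k+1)\varepsilon\ge\Delta+\varepsilon
\]
$(h,e)$-local applicants. By (P3), those in the band $(y^h_e-w,y^h_e]$ are placed in $(h,e)$. So $|\nu(h,e)|>\Delta$, and the capacities are nonnegative. We have defined a plan.

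The numbers in (S1) are at least $\varepsilon\ge S$. Since $\lambda$ is strong and $\Delta\le mw$, the numbers in (S2)--(S4) are at least $L-mw\ge A\varepsilon-mb\varepsilon\ge S$.
\end{proof}

\begin{lemma}\label{lem:regular}
In an $\alpha$-market, the profile fails to be $S$-regular with probability at most $CS/\sqrt N$.
\end{lemma}

\begin{proof}
Let $\beta=\alpha/(2|\Theta|)$. Cut the ranks into consecutive blocks of sizes between $\beta N/8$ and $\beta N/2$. Every window with at least $\beta N$ ranks contains a block.

A \emph{bin} $\iota$ consists of a division $h$, a trait set $\theta$, and a block. There are at most $8m/\beta$ bins. Let $X_\iota$ be the number of $(h,\theta)$-local applicants whose rank at the job of $h$ lies in the block. Let $\chi_\iota\in\{0,1\}^{\calk}$ have ones at $(h,0)$ and at $(h,t)$ for $t\in\theta\cap\calt^h$. Say that $\iota$ is \emph{inside} $\lambda$ if its block is contained in $W^h(\theta)$. This property does not depend on the profile. When it holds, the applicants counted by $X_\iota$ contribute exactly $X_\iota\chi_\iota$ to $D(\lambda)$.

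\smallskip\noindent\emph{Step 1: Moving one coordinate of demand.} Let $\lambda$ be a weak solution for $s$. Let $\kappa=(h,t)$ satisfy $s_\kappa\ne0$ and $D_\kappa(\lambda)\ge\alpha N/2$. We claim that the unit vector of coordinate $\kappa$ equals $\chi_\iota$ or $\chi_\iota-\chi_{\iota'}$ for bins inside $\lambda$.

Some $\theta$, containing $t$ if $t\ne0$, has $|W^h(\theta)|\ge\beta N$. We also have $|W^h(\emptyset)|\ge\beta N$. This follows from Lemma \ref{lem:weak} if $s^h_0\ne-1$. If $s^h_0=-1$, then $Y^h(\emptyset)=N$, so $W^h(\emptyset)\supseteq W^h(\theta)$. There are three cases.
\begin{itemize}
\item If $t=0$, use a bin for $(h,\emptyset)$.
\item If $t\ne0$ and $s_\kappa=-1$, then $Y^h(\{t\})=N$, so $W^h(\{t\})\supseteq W^h(\theta)$. Use bins for $(h,\{t\})$ and $(h,\emptyset)$.
\item If $t\ne0$ and $s_\kappa=1$, then $W^h(\theta\setminus\{t\})\supseteq W^h(\theta)$ by (Y1) and (Y2). Use bins for $(h,\theta)$ and $(h,\theta\setminus\{t\})$.
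\end{itemize}

\smallskip\noindent\emph{Step 2: Repairs.} Let $\zeta$ be an integer vector indexed by bins, with $\|\zeta\|_1\le2|\calk|$, and put $g=\sum_\iota\zeta_\iota\chi_\iota$. Say that $\zeta$ \emph{repairs} a weak solution $\lambda$ for $s$ if every bin in its support is inside $\lambda$ and, for every $\kappa$, either
\[
g_\kappa=s_\kappa,\qquad\text{or}\qquad g_\kappa=0\ \text{ and }\ s_\kappa(D_\kappa(\lambda)-q_\kappa)\ge L.
\]
Every weak solution has a repair. To build one, add the combinations of bins from Step 1 with signs $s_\kappa$. Any remaining coordinate with $s_\kappa\ne0$ has $D_\kappa(\lambda)<\alpha N/2$. Since $q_\kappa\ge\alpha N$ and $S$ is admissible, it has $s_\kappa=-1$ and $q_\kappa-D_\kappa(\lambda)\ge L$.

Let $G(s,\zeta)$ be the event that $\zeta$ repairs some weak solution for $s$. Let $G'(s,\zeta)\subseteq G(s,\zeta)$ be the event that it repairs some strong solution for $s$. A profile that is not $S$-regular lies in $G(s,\zeta)\setminus G'(s,\zeta)$ for one of at most $C$ pairs $(s,\zeta)$. It remains to bound the probability of this event for a fixed pair.

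\smallskip\noindent\emph{Step 3: Shifting participation.} Generate the reports as follows. Independently give each individual at most one mark, where each of the $m$ marks $(h,\theta)$ has probability $2\alpha/m$. An individual with mark $(h,\theta)$ tosses a fair coin between being $(h,\theta)$-local and being absent. This uses probability $\alpha/m$ on each local report and $\alpha$ on absence. Unmarked individuals can therefore draw their reports so that the overall distribution is the given one.

By the Chernoff bound, except with probability $C\exp(-\gamma N)$, the block of each bin contains at least $\gamma N$ individuals with the mark of that bin. Condition on such marks, on the reports of unmarked individuals, and on all coins except those belonging to bins in the support of $\zeta$. Each coin belongs to exactly one bin. The vector $X=(X_\iota)_{\zeta_\iota\ne0}$ now has independent coordinates. Each is a constant plus a symmetric binomial variable with at least $\gamma N$ trials, so it takes no value with probability more than $C/\sqrt N$.

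Whenever the support of $\zeta$ is inside $\lambda$, we have
\[
D(\lambda)=D^*(\lambda)+\sum_{\iota:\,\zeta_\iota\ne0}X_\iota\chi_\iota,
\]
where $D^*$ is fixed by the conditioning. Use this formula to regard $G(s,\zeta)$ and $G'(s,\zeta)$ as sets of integer vectors $X$. Adding $2L\zeta$ to $X$ adds $2Lg$ to $D(\lambda)$. Since $2L-\varepsilon_{|s|}\ge L$, this turns a weak solution repaired by $\zeta$ into a strong solution repaired by $\zeta$. Hence $G(s,\zeta)+2L\zeta\subseteq G'(s,\zeta)$. By Lemma \ref{lem:shift}, the conditional probability of $G(s,\zeta)\setminus G'(s,\zeta)$ is at most $CL/\sqrt N$, and $L\le CS$.
\end{proof}

\subsection{Proofs of Main Results}\label{app:main}

\subsection*{Proof of Proposition \ref{prop:score}}

Suppose that $\score_P(\omega)>0$, and let $\mu$ be the matching of individuals to cells produced by $\DA^P$. Write $x_z$ and $y_z$ for the capacity and target of a cell $z$. Define its \emph{threshold} $p_z$ as one less than the lowest index of an individual who prefers $z$ to her outcome, or as $N$ if there is no such individual. By stability, $z$ is full if $p_z<N$. Also, each individual receives the first cell $z$ on her list where her index is at most $p_z$, if there is one.

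\smallskip\noindent\emph{Step 1: Thresholds are close to targets.} We show that
\begin{equation}\label{eq:close}
|p_z-y_z|<w\ \text{ for rationed cells,}\qquad p_z=N\ \text{ for free cells.}
\end{equation}
Consider an $(h,e)$-local applicant in a band of the rationed cell $z=(h,e)$. Her index at $z$ is her rank. If $h$ is open, she lists only $z$. If $h$ is reserved, she also lists an open cell $z'$. By (P3), $z'$ is rationed, and her index there is her rank and exceeds $y_{z'}+w$.

Let $\calz^+=\{z:p_z>y_z\}$. This set contains no free cell. Anyone placed in $\calz^+$ by $\nu$ is matched in $\calz^+$ by $\mu$, because her cell under $\nu$ remains available and every newly available cell lies in $\calz^+$. Anyone who is unplaced under $\nu$ but matched under $\mu$ is also matched in $\calz^+$. The number of such individuals is therefore at most
\[
\sum_{z\in\calz^+}\big(x_z-|\nu(z)|\big)\le\Delta.
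\]
If $p_z\ge y_z+w$, then all the local applicants of $z$ in the band $(y_z,y_z+w]$ are such individuals, which contradicts (S1). So $p_z<y_z+w$ for every rationed cell.

Let $\calz^-=\{z:p_z<y_z\}$. These cells are full under $\mu$. By the same argument with $\mu$ and $\nu$ exchanged, the number of individuals who are placed under $\nu$ but unmatched under $\mu$ is at most
\[
\sum_{z\in\calz^-}\big(|\nu(z)|-x_z\big).
\]
The rationed cells contribute at most $\Delta$ to this sum, and each free cell would contribute less than $-\Delta$ by (S2). The sum is nonnegative, so $\calz^-$ has no free cell and the sum is at most $\Delta$. If $p_z\le y_z-w$, then all the local applicants of $z$ in the band $(y_z-w,y_z]$ are placed under $\nu$ and unmatched under $\mu$. For reserved $z$, this uses $p_{z'}<y_{z'}+w$. This again contradicts (S1), and \eqref{eq:close} follows.

\smallskip\noindent\emph{Step 2: Part (1).} By \eqref{eq:close} and (P2), every rationed cell has $0<p_z<N$ and is full. Moreover, $p_{(h,e')}\le p_{(h,e)}$ whenever $e'\subseteq e$. An individual who is treated differently by $\nu$ and $\mu$ has an index between $p_z$ and $y_z$ at one of at most $m$ cells. There are thus at most $mw$ such individuals. By (P1), (S3), and (S4), the number of recruits with trait $t$ at a rationed division $h$ is
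\[
\text{equal to }q^h_t\text{ if }t\in B^h,\qquad\text{less than }q^h_t\text{ if }t\in E^h,\qquad\text{at least }q^h_t\text{ otherwise.}
\]

Nobody receives an unacceptable job. Suppose that $i$ claims a division $h$ of job $j$. Then she prefers her cell $(h,e)$ to her outcome, so her index exceeds $p_{(h,e)}$. Hence $h$ is rationed and full, and $i$ has no trait in $E^h$. The guarantees for all her traits are therefore met. This gives conditions (1) and (2) of Definition \ref{def:lawful}.

Let $i'$ be a recruit of $h$ with $r_j(i)<r_j(i')$. We claim that $i'$ has a trait $t\in B^h\cup E^h$ that $i$ lacks. Otherwise $i'$ has no exhausted trait and belongs to a cell $(h,e')$ with $e'\subseteq e$. Then $r_j(i')\le p_{(h,e')}\le p_{(h,e)}<r_j(i)$, a contradiction. Replacing $i'$ by $i$ lowers the term for $t$ in $n^h$ and raises no other term. This gives condition (3).

\smallskip\noindent\emph{Step 3: Part (2).} Now suppose that $\score_P(\omega_{-i})>2$. By \eqref{eq:lip}, the score is positive whatever $i$ reports, so \eqref{eq:close} holds for each of her reports. Suppose that a deviation gives her a cell $z'=(h,e')$ at a job $j$ that she truly finds acceptable. She is also eligible for $h$ when truthful. Let $z=(h,e)$ be her true cell there.

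First suppose that the deviation changes neither her cell nor her index at $h$. By strategy-proofness, she also obtains $z$ by listing $z$ alone, and her priorities at other cells are then irrelevant. So she can obtain $z$ in the market with her true priorities. By strategy-proofness again, her truthful list gives her $z$ or a better cell.

Otherwise $h$ is rationed. Let $p_z$ be the threshold when she is truthful. If she truly has a trait in $E^h$, her true index is at most $0<p_z$. If she does not, her index is $r_j(i)$ under both reports, and $e'\subsetneq e$. Then \eqref{eq:close} and (P2) give
\[
r_j(i)<y_{z'}+w\le y_z-w<p_z.
\]
In either case, reporting truthfully gives her $z$ or a better cell.\qed

\subsection*{Proof of Theorem \ref{thm:exist}}

The displayed bound is trivial if $S\ge\sqrt N$. Otherwise $\lceil S\rceil$ is admissible, and the bound follows from \eqref{eq:thick} and Lemmas \ref{lem:plan} and \ref{lem:regular}. For the first statement, take $S=\log N$ and apply Proposition \ref{prop:score}.\qed

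\subsection*{Proof of Proposition \ref{prop:lower}}

There are no reserved divisions. Reports are drawn from the following classes, and each individual is absent with the remaining probability of 33 percent.
\[
\begin{array}{l|ccccccc}
\text{class}&\mathsf a_1&\mathsf a_2&\mathsf b&\mathsf c&\mathsf d_1&\mathsf d_2&\mathsf f\\\hline
\text{traits}&\emptyset&\emptyset&\{1\}&\{2\}&\{1,2\}&\{1,2\}&\text{uniform}\\
\text{acceptable jobs}&j_1&j_1\succ j_2&j_1&j_1&j_1&j_2\succ j_1&j_2\\
\text{percent}&20&20&20&1&1&1&4
\end{array}
\]
Let $U=N/100$. Job $j_2$ has $10.5U$ positions and no guarantees. Job $j_1$ has $20U$ positions and guarantees $q_1=15U$ and $q_2=2.5U+O(\sqrt N)$, where $q_2$ is chosen below. These define an $\alpha$-market and an $\alpha$-policy.

Let $n_{\mathsf c}$ be the size of class $\mathsf c$. Call the best $5U-n_{\mathsf c}$ members of $\mathsf a=\mathsf a_1\cup\mathsf a_2$ \emph{early}, and let $i_1$ be the next member of $\mathsf a$. The \emph{pool} consists of $\mathsf f$, $\mathsf d_2$, and the members of $\mathsf a_2$ who are not early. Let $i_2$ be its $(10.5U+1)$st member in order of merit. Let $K$ count the members of $\mathsf c\cup\mathsf d_1\cup\mathsf d_2$ who are not among the first $10.5U$ members of the pool.

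By Kolmogorov's maximal inequality, with probability at least $1-10^{-5}$, the size of each class in each initial segment of the list is within $C\sqrt N$ of its mean. On this event, the ranks of $i_1$ and $i_2$ are $0.1N+O(\sqrt N)$ and $0.5N+O(\sqrt N)$, and $K=2.5U+O(\sqrt N)$.

Consider also the event that the last individual on the list is in $\mathsf c$, that $i_1\in\mathsf a_2$, and that $i_2\in\mathsf d_2$. Conditional on the membership of $\mathsf c$, the other reports are independent and identically distributed. Read them in order of merit. The first member of $\mathsf a$ after the early ones is in $\mathsf a_2$ with probability $1/2$. From then on, each new member of the pool is in $\mathsf d_2$ with probability $1/25$. With probability tending to one, $i_1$ and $i_2$ exist and appear in this order. So the probability of this event tends to $\frac1{100}\cdot\frac12\cdot\frac1{25}$. For large $N$, the two events occur together with probability at least $10^{-4}$.

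We show that on these events there is no lawful assignment for $q_2=K-1$. Since $K$ then takes $O(\sqrt N)$ values, some fixed $q_2$ has no lawful assignment with probability at least $\gamma/\sqrt N$.

Suppose that $\mu$ is lawful. Job $j_1$ is full, because $\mathsf a_1\cup\mathsf b$ has about $40U$ members. It has at least $15U$ recruits with trait $1$, since otherwise an unassigned member of $\mathsf b$ violates condition (2). Suppose that it has more. Then it admits more than $12.9U$ members of $\mathsf b$, one of whom has rank beyond $0.6N$. It admits fewer than $5U$ members of $\mathsf a$, while about $12U$ members of $\mathsf a_1$ have rank at most $0.6N$. One of the latter violates condition (3). So exactly $15U$ recruits have trait $1$, and $\mathsf a\cup\mathsf c$ fills exactly $5U$ positions.

Let $\ell$ be the number of unassigned members of $\mathsf c$. By condition (3), job $j_1$ admits exactly the best $5U-n_{\mathsf c}+\ell$ members of $\mathsf a$. Job $j_2$ admits the best $10.5U$ members of the pool after the members of $\mathsf a_2$ at $j_1$ are removed.

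If $\ell=0$, then exactly $K$ individuals with trait $2$ hold or claim a position at $j_1$. The last individual on the list is among its recruits, so by condition (3) all $K=q_2+1$ of them are admitted. But then $i_1$, who claims $j_1$, can replace the last individual without lowering the number of protections accommodated. This violates condition (3).

If $\ell\ge1$, then $i_1$ is at $j_1$. So $i_2$ and all better-ranked members of $\mathsf d_2$ are at $j_2$. At most $K-1=q_2$ individuals with trait $2$ now hold or claim a position at $j_1$, and one of them is an unassigned member of $\mathsf c$. The guarantee for trait $2$ is therefore unmet, and her claim violates condition (2).\qed

\subsection*{Proof of Theorem \ref{thm:mech}}

If $i$ is cleared for $P$, then by \eqref{eq:lip}, $P$ is the unique maximizer of $V_Q=Z_Q\score_Q(\omega)$ over plans $Q$. All cleared individuals are thus cleared for the same plan. The outcome is $\DA^P(\omega)$ with some individuals removed, or is empty if nobody is cleared. This proves part (1).

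Whether $i$ is cleared, and for which plan, does not depend on her report. If she is not cleared, her outcome is fixed. If she is, Proposition \ref{prop:score}(2) applies. This proves part (2).

For part (3), fix $\omega$ and suppose that $S^*=\max_Q\score_Q(\omega)>32$. Each $Z_Q$ is at least $1$, and it exceeds $2$ with probability $2^{-a}$. So all of them lie in $[1,2]$ except with probability $1/N$. Call a plan a \emph{contender} if its score is at least $S^*/4$. For a contender $Q$,
\[
a\log V_Q=a\log\score_Q(\omega)+\xi_Q.
\]
An exponential variable satisfies $\Pr[\xi>v+g]\ge\exp(-g)\Pr[\xi>v]$ for all real $v$ and all $g\ge0$. Condition on the other variables and apply this to each contender. The probability that its value of $a\log V$ exceeds that of every other contender by more than $g$ is at least $\exp(-g)$ times the probability that its value is the largest. Sum over contenders and take $g=48a/S^*$. Except with probability $48a/S^*$, some contender $P$ has $V_P>\exp(48/S^*)V_Q$ for every other contender $Q$.

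Suppose that both events hold, and put $x=16/S^*<1/2$. Since $(1+x)/(1-x)\le\exp(3x)$, every other contender $Q$ satisfies
\[
Z_P(\score_P(\omega)-4)\ge(1-x)V_P>(1+x)V_Q\ge Z_Q(\score_Q(\omega)+4).
\]
Since $V_P\ge S^*$, every plan $Q$ that is not a contender satisfies
\[
Z_P(\score_P(\omega)-4)\ge S^*-8>S^*/2+8\ge Z_Q(\score_Q(\omega)+4).
\]
Also $\score_P(\omega)>8$. By \eqref{eq:lip}, everyone is cleared for $P$. The outcome is then $\DA^P(\omega)$, which is lawful by Proposition \ref{prop:score}.

Finally, average over $\omega$. Let $S_0=33\log N$. The probability of an unlawful outcome is at most
\[
\Pr[S^*<S_0]+\frac1N+48a\sum_{\ell\ge0}\frac{\Pr[2^\ell S_0\le S^*<2^{\ell+1}S_0]}{2^\ell S_0}.
\]
By Theorem \ref{thm:exist}, the first term is at most $C\log N/\sqrt N$ and each summand is at most $C/\sqrt N$. Since $S^*\le N$, at most $C\log N$ summands are nonzero. Since $a\le C\log N$, the total is at most $C\log^2N/\sqrt N$.\qed

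\subsection*{Proof of Theorem \ref{thm:cohort}}

The score of a plan is computed from the counts $|\nu(h,e)|$, the counts $d^h_0$ and $d^h_t$, and the numbers of local applicants in bands. Each count is a sum of at most $N$ independent indicators. Over all policies and plans, there are at most $N^C$ counts.

Call a profile \emph{typical} if each count is within $\delta N/(8m+8)$ of its mean. Each number in (S1)--(S4) involves at most $m+1$ counts. So the scores of a plan at two typical profiles differ by at most $\delta N/4$. By Hoeffding's inequality, for large $N$ a profile is typical with probability at least $1-\frac12\exp(-\gamma\delta^2N)$. In view of \eqref{eq:thick}, we can fix a profile $\omega^*$ that is both thick and typical.

Let $S=\lceil\delta N\rceil$, which is admissible for $\delta\le\gamma$ and large $N$. The set $\calk$ is fixed, so the demand function at $\omega^*$ does not depend on $q$. For a pattern $s$, let $G$ and $G'$ be the sets of vectors $q\in\mathbb Z^{\calk}$ for which $s$ has a weak solution and a strong solution, respectively. Then $G'\subseteq G$ and $G-2Ls\subseteq G'$. Apply Lemma \ref{lem:shift} to the uniform distribution on $\{1,\dots,N\}^{\calk}$, and sum over patterns. It follows that $\omega^*$ fails to be $S$-regular for at most $C\delta N^{|\calk|}$ policies.

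In an $\alpha$-market, $(k+2)\alpha\le(m+1)\alpha\le1$. So there are at least $\gamma N^{|\calk|}$ $\alpha$-policies with the given sets $\calt^h$, and the exceptional ones form a fraction at most $C\delta$ of them.

For every other $\alpha$-policy, Lemma \ref{lem:plan} gives a plan with score at least $\delta N$ at $\omega^*$. Suppose that $\omega^0$ and $\omega$ are typical. The best plan $P$ at $\omega^0$ has score at least $3\delta N/4$ there, and hence $\score_P(\omega)\ge\delta N/2>4$. Both conclusions follow from \eqref{eq:lip} and Proposition \ref{prop:score}.\qed

\end{document}
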